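# Total nowhere norming subspaces in duals of nonseparable Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an infinite dimensional Banach space with weak\* separable dual. We prove that $X^*$ contains a total nowhere norming subspace if and only if there are a nonquasireflexive space $Y$ and a strictly singular operator $T:X\to Y^{**}$ with $Y\subset T(X)$. We also give a criterion for arbitrary $X$. One can take $T(X)=Y$, as in Ostrovskii's theorem on separable spaces, if the density of $X$ is less than $\mathfrak b$. In general one cannot: there is a counterexample, in ZFC, of density at most $\operatorname{non}(\mathcal M)$.

## 1. Introduction

Let $X$ be a real Banach space. A set $M\subset X^*$ is *total* if it separates the points of $X$. A subspace $M\subset X^*$ is *norming over* a subspace $L\subset X$ if $\sup\{|f(x)|:f\in M,\ \|f\|\le1\}$ is an equivalent norm on $L$. It is *nowhere norming* if this happens for no infinite dimensional $L$. We write $X\in TNNS$ when $X^*$ has a total nowhere norming subspace.

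Davis and Johnson [DJ] found the first such subspace, and Albanese [Al] showed that $C(K)\notin TNNS$. Ostrovskii [O1, Theorem 2.1] proved that a separable infinite dimensional space $X$ is in $TNNS$ if and only if it satisfies the following condition.

**(Q)** There is a strictly singular operator from $X$ onto a nonquasireflexive space.

In [O2] he strengthened the "if" part, again for separable spaces, to weak\* sequential closures of countable order. He showed in [O1] that (Q) is not sufficient for very large spaces, and asked for a characterization in the nonseparable setting. I know of no earlier such characterization, nor of a decision on whether (Q) is always necessary.

Call $X$ *countably separated* if $X^*$ has a countable total subset, that is, if $X^*$ is weak\* separable. Subspaces of $\ell_\infty$ and duals of separable spaces have this property. We shall replace (Q) by a weaker condition.

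**(C)** There are a nonquasireflexive space $Y$ and a strictly singular operator $T:X\to Y^{**}$ such that $Y\subset T(X)$.

The main result (Theorem 2.1) is a criterion for $TNNS$ which holds in every infinite dimensional Banach space. It shows that (C) is always necessary, and that (C) characterizes $TNNS$ among countably separated spaces.

In Section 3 we prove that (C) implies (Q) for spaces of density less than $\mathfrak b$, for weakly compactly generated spaces, and for Banach lattices. This recovers Ostrovskii's theorem as a special case.

Section 4 concerns spaces which are not countably separated. For them our criterion retains a condition on an annihilator, so it is less explicit than (C). Examples show that this condition cannot be omitted.

In Section 5 we show that (Q) is not necessary. There is a countably separated $X\in TNNS$, of density at most $\operatorname{non}(\mathcal M)$, on which every strictly singular surjection has finite rank. It follows that the necessity of (Q) at density $\aleph_1$ is independent of ZFC.

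The perturbations in Section 2 adapt those of [O1]. The selection argument in Section 3 builds on Johnson and Rosenthal [JR] and on [DJ]. The use of $\mathfrak b$ follows the work of Saxon and Sánchez Ruiz [SS] on separable quotients (see also [K]). The example applies a construction in the style of Johnson and Lindenstrauss [JL] to a space of Argyros, Arvanitakis and Tolias [AAT]. Spaces all of whose infinite dimensional subspaces have nonseparable duals also underlie the recent space without separable quotients, constructed under CH ([OA], see [Ar]). Our example does not use that construction.

Subspaces are closed, operators are bounded and linear, and $X$ is identified with its image in $X^{**}$. We write $B(X)$ and $S(X)$ for the unit ball and sphere, and $[x_n]$ for a closed linear span. For $A\subset X^*$, $A^\top$ is the annihilator of $A$ in $X$. The cardinal $\mathfrak b$ is the least size of a family in $\mathbb N^{\mathbb N}$ with no eventual upper bound. The cardinal $\operatorname{non}(\mathcal M)$ is the least size of a nonmeager subset of $\mathbb R$, or equivalently of any nonempty perfect Polish space. One has $\aleph_1\le\mathfrak b\le\operatorname{non}(\mathcal M)\le\mathfrak c$; see [Bl].

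## 2. Main result

A space $X$ is *quasireflexive* if $\dim X^{**}/X<\infty$. An operator is *strictly singular* if it is bounded below on no infinite dimensional subspace. We use the following standard facts.

- Strictly singular operators form an operator ideal containing the compact operators [LT1, §2.c].
- The range of an operator has finite codimension if and only if the adjoint is bounded below on a subspace of finite codimension. Such a range is closed.
- A space is quasireflexive if and only if its dual is [CY].
- A nonquasireflexive space has a separable nonquasireflexive subspace [DJ, Theorem 2].

**2.1. Theorem.** *Let $X$ be an infinite dimensional Banach space.*

*(a) $X\in TNNS$ if and only if $X^*$ contains a nonquasireflexive nowhere norming subspace $N$ such that $N^\top$ is countably separated.*

*(b) $X^*$ contains a nonquasireflexive nowhere norming subspace if and only if $X$ satisfies (C).*

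*In particular, $X\in TNNS$ always implies (C), and the two are equivalent when $X$ is countably separated.*

For a subspace $N\subset X^*$ define $H_N:X\to N^*$ by $(H_Nx)(f)=f(x)$. Then $\ker H_N=N^\top$, and $N$ is nowhere norming exactly when $H_N$ is strictly singular.

For any Banach space $N$ and operator $T:X\to N^*$, define $T_*:N\to X^*$ by $(T_*f)(x)=(Tx)(f)$. Note that $\|T_*\|=\|T\|$. We call $T$ *admissible* if $T$ is strictly singular and $T_*$ is bounded below.

If $T$ is admissible, then $T_*$ defines an isomorphism $J$ of $N$ onto $M=T_*(N)$, and $T=J^*H_M$. Hence $M$ is nowhere norming and $M^\top=\ker T$. So $X\in TNNS$ if and only if there is an injective admissible operator on $X$. Adding a strictly singular operator of sufficiently small norm preserves admissibility.

**2.2. Lemma.** *A strictly singular operator $T:X\to Y^{**}$ with $Y\subset T(X)$ is admissible, with $N=Y^*$.*

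*Proof.* The open mapping theorem, applied to $T:T^{-1}(Y)\to Y$, gives $c>0$ with $cB(Y)\subset T(B(X))$. Therefore $\|T_*f\|\ge c\|f\|$ for $f\in Y^*$. ∎

The next lemma is a version of [O1, Proposition 3.5].

**2.3. Lemma.** *Let $N\subset X^*$ be nowhere norming, and suppose that $H_N(X)$ has infinite codimension in $N^*$. Then there are a nowhere norming subspace $N_1\subset X^*$ isomorphic to $N$ and sequences $G_k\in S(N_1^{**})$, $v_k\in N_1^*$ such that*
$$G_j(v_k)=\delta_{jk},\qquad G_k(H_{N_1}x)=0\quad(x\in X).\tag{1}$$
*Moreover, $N_1^\top\cap A^\top\subset N^\top$ for some countable set $A\subset X^*$.*

*Proof.* Put $H=H_N$. We first construct biorthogonal sequences $G_k\in S(N^{**})$ and $v_k\in N^*$. Given the terms with index less than $k$, let
$$P\phi=\phi-\sum_{j<k}G_j(\phi)v_j\qquad(\phi\in N^*).$$
The operator $H^*$ is bounded below on no subspace of finite codimension. So there is $G_k\in S(N^{**})$ vanishing on $v_1,\dots,v_{k-1}$ with $\|H^*G_k\|\le2^{-k-2}/\|P\|$. Choose $\psi\in N^*$ with $\|\psi\|\le2$ and $G_k(\psi)=1$, and put $v_k=P\psi$. Biorthogonality is preserved, and $\|H^*G_k\|\,\|v_k\|\le2^{-k-1}$.

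Define
$$Tx=Hx-\sum_kG_k(Hx)v_k.$$
The operator $T-H$ is compact and has norm at most $1/2$, so $T$ is admissible. Also $G_k\circ T=0$ for all $k$. Put $N_1=T_*(N)$. Transferring $G_k$ and $v_k$ by the isomorphism $T_*:N\to N_1$ and rescaling gives (1). Finally, $T$ and $H$ agree on $A^\top$, where $A=\{H^*G_k:k\in\mathbb N\}$. This gives the last assertion. ∎

**2.4. Remark.** Suppose that $N$ is nonquasireflexive and nowhere norming, but $Y=H_N(X)$ has finite codimension in $N^*$. Then $Y$ is closed and nonquasireflexive, so (Q) holds. Regarded as an operator into $Y^{**}$, $H_N$ is admissible by Lemma 2.2 and has range of infinite codimension. It therefore yields a nonquasireflexive nowhere norming subspace which has the same annihilator as $N$ and satisfies the hypothesis of Lemma 2.3.

*Proof of Theorem 2.1(a).* Let $N$ be total and nowhere norming. Then $H_N$ is injective and strictly singular, so its range is not closed, and Lemma 2.3 applies. If a finite linear combination of the $G_k$ is an element $f$ of $N_1$, then (1) gives $f(x)=0$ for all $x$, so the combination is trivial. Thus $\dim N_1^{**}/N_1=\infty$, and $N$ is nonquasireflexive. Also $N^\top=\{0\}$.

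Conversely, let $N$ be as in (a). By Remark 2.4 we may apply Lemma 2.3. Let $(s_k)\subset X^*$ enumerate $A$ together with countably many functionals separating the points of $N^\top$. For sufficiently small $\varepsilon_k>0$ the operator
$$Tx=H_{N_1}x+\sum_k\varepsilon_ks_k(x)v_k$$
is admissible. Suppose that $Tx=0$. Applying $G_k$ gives $s_k(x)=0$ for every $k$. Consequently $x\in N_1^\top\cap A^\top\subset N^\top$, and then $x=0$. So $T$ is injective and $X\in TNNS$. ∎

Part (b) requires a selection theorem which assumes no separability. It is proved in Section 3.

**2.5. Theorem.** *Let $N_1\subset X^*$ be a subspace, and let $G_k\in S(N_1^{**})$ and $v_k\in N_1^*$ satisfy (1). Let the sequence $k(n)$ take every value in $\mathbb N$ infinitely often. For each $n$ let $A_n\subset B(N_1)$ be a set whose weak\* closure in $N_1^{**}$ contains $G_{k(n)}$.*

*Then there is a basic sequence $(f_n)$ with $f_n\in A_n$ and the following properties. Put $F=[f_n]$ and $Y=[f_n^*]\subset F^*$, where $f_n^*$ are the coefficient functionals. Then:*

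*(i) $Y$ is nonquasireflexive;*

*(ii) $Y\subset H_F(X)$;*

*(iii) $H_Fx\in Y$ whenever $\sum_n|f_n(x)|<\infty$.*

*Proof of Theorem 2.1(b).* If (C) holds, then Lemma 2.2 gives a nowhere norming subspace isomorphic to $Y^*$, which is nonquasireflexive.

Conversely, Remark 2.4 and Lemma 2.3 provide a nowhere norming $N_1$ satisfying (1). By Goldstine's theorem we may apply Theorem 2.5 with $A_n=B(N_1)$. Let $P_n$ be the partial sum projections of $F$, and let $\mathcal U$ be a free ultrafilter on $\mathbb N$. Since $P_n^*(F^*)\subset Y$, the formula
$$L\phi=w^*\text{-}\lim_{\mathcal U}P_n^*\phi$$
defines an operator $L:F^*\to Y^{**}$, and $L$ is the identity on $Y$. The operator $H_F$ is strictly singular because $F\subset N_1$. Hence $T=LH_F$ is strictly singular, and $Y\subset T(X)$ by (ii). ∎

**2.6. Corollary.** *A countably separated space which has an infinite dimensional complemented subspace in $TNNS$ is itself in $TNNS$.*

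*Proof.* Compose the operator given by (C) with the projection. ∎

## 3. Strictly singular surjections

Besides Theorem 2.5, we prove here that (C) implies (Q) in large classes of spaces.

**3.1. Theorem.** *Let $X$ satisfy (C).*

*(a) Suppose that the range of every strictly singular operator $X\to\ell_\infty$ has density less than $\mathfrak b$. Then $X$ satisfies (Q). This applies if $\operatorname{dens}X<\mathfrak b$ or if $X$ is weakly compactly generated.*

*(b) If $X$ is a Banach lattice, there is a strictly singular operator from $X$ onto $c_0$.*

*Proof of Theorem 2.5.* Put $\varepsilon_n=10^{-n}$ and $F_n=\operatorname{lin}\{f_1,\dots,f_n\}$. We choose $f_n\in A_n$ and finite sets $\emptyset=D_0\subset D_1\subset\dots\subset B(X)$ inductively, so that
$$\|f_n\|>\tfrac12,\qquad |f_n(x)|<\varepsilon_n\ \ (x\in D_{n-1}),\qquad |v_j(f_n)-\delta_{j,k(n)}|<\varepsilon_n\ \ (j\le n),\tag{2}$$
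and
$$\text{for every }\phi\in B(F_n^*)\text{ there is }x\in D_n\text{ with }\|H_{F_n}x-\phi\|\le\varepsilon_n.\tag{3}$$
By (1) and the weak\* lower semicontinuity of the norm, the conditions in (2) describe a weak\* neighbourhood of $G_{k(n)}$. So $f_n$ exists. The set $D_n$ exists because $H_{F_n}(B(X))$ is dense in the compact set $B(F_n^*)$.

Let $f\in S(F_n)$ and $a\in\mathbb R$. If $|a|\ge4$, then $\|f+af_{n+1}\|\ge1$. If $|a|<4$, use (3) to find $x\in D_n$ with $f(x)\ge1-\varepsilon_n$. Then
$$\|f+af_{n+1}\|\ge1-\varepsilon_n-4\varepsilon_{n+1}\ge1-2\varepsilon_n.$$
Since $\prod(1-2\varepsilon_n)>1/2$, the sequence $(f_n)$ is basic. Its partial sum projections satisfy $\|P_n\|\le2$, and $\|f_n^*\|\le8$.

For every $x$ the series $\sum f_n(x)f_n^*$ converges weak\* to $H_Fx$. It converges in norm if $\sum|f_n(x)|<\infty$. This proves (iii).

Let $\phi\in B(Y)$ be a linear combination of $f_1^*,\dots,f_n^*$, and choose $x\in D_n$ by (3) for $\phi|_{F_n}$. By (2), $|f_m(x)|<\varepsilon_m$ for $m>n$. Hence $H_Fx\in Y$, and
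$$\|H_Fx-\phi\|\le\|P_n^*(H_Fx-\phi)\|+8\sum_{m>n}\varepsilon_m\le3\varepsilon_n\le\tfrac3{10}.$$
Such elements $\phi$ are dense in $B(Y)$. So every element of $B(Y)$ is within $1/2$ of $H_F(B(X_0))$, where $X_0=H_F^{-1}(Y)$. Successive approximation gives $H_F(X_0)=Y$, which proves (ii).

Every $y\in Y$ satisfies $y(f_n)\to0$. On the other hand, $v_j(f_n)\to\delta_{jk}$ along $\{n:k(n)=k\}$. Thus the functionals $v_j|_F$ are linearly independent modulo $Y$. The canonical map $F\to Y^*$ is an isomorphic embedding, so its adjoint maps $Y^{**}$ onto $F^*$. This adjoint is the identity on $Y$. Therefore $\dim Y^{**}/Y\ge\dim F^*/Y=\infty$, which proves (i). ∎

**3.2. Lemma.** *If $X^*$ has a nowhere norming subspace $N$ isomorphic to $\ell_1$, then there is a strictly singular operator from $X$ onto $c_0$.*

*Proof.* Since $H_N$ is strictly singular, $H_N(B(X))$ contains no sequence equivalent to the unit vector basis of $\ell_1$. By Rosenthal's $\ell_1$ theorem, every sequence in this set has a weakly Cauchy subsequence. An operator with this property factors through a space not containing $\ell_1$ ([DFJP], [He]). Write $H_N=VU$, where $U:X\to Z$, $V:Z\to N^*$, and $Z$ does not contain $\ell_1$. Then $U^*V_*$ is the inclusion of $N$ in $X^*$, so $V_*$ is bounded below.

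Hagler and Johnson [HJ, Theorem 1] proved that if $Z$ does not contain $\ell_1$, then every infinite dimensional subspace of $Z^*$ contains a normalized weak\* null sequence. Applying this to $V_*(N)$, we obtain $g_n\in S(N)$ tending weak\* to zero in $X^*$.

The sequence $(g_n)$ has no norm convergent subsequence. By the Schur property and Rosenthal's theorem, we may assume that it is equivalent to the unit vector basis of $\ell_1$. The operator $x\mapsto(g_n(x))$ from $X$ to $c_0$ is onto, because its adjoint is bounded below. It factors through $H_N$, so it is strictly singular. ∎

*Proof of Theorem 3.1.* By Theorem 2.1(b), $X^*$ has a nonquasireflexive nowhere norming subspace $N$, which we may take to be separable.

(a) By Lemma 3.2 and Remark 2.4, we may assume that $N$ does not contain $\ell_1$ and that $H_N(X)$ has infinite codimension. Take $N_1,G_k,v_k$ from Lemma 2.3. The space $N_1$ is separable and does not contain $\ell_1$. By the Odell–Rosenthal theorem [OR], each $G_k$ is the weak\* limit of a sequence $(g_{k,m})_m$ in $B(N_1)$. By (1), $g_{k,m}(x)\to0$ as $m\to\infty$ for every $x\in X$.

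Since $N_1^*$ embeds in $\ell_\infty$, there is a set $D\subset X$ with $|D|<\mathfrak b$ such that $H_{N_1}(D)$ is dense in $H_{N_1}(X)$. Fix $k(n)$ as in Theorem 2.5. For $x\in D$ choose $h_x\in\mathbb N^{\mathbb N}$ such that
$$|g_{k(n),m}(x)|\le2^{-n}\quad\text{whenever }m\ge h_x(n).$$
Let $h$ eventually dominate every $h_x$, and apply Theorem 2.5 with $A_n=\{g_{k(n),m}:m\ge h(n)\}$. By (iii), $H_F(D)\subset Y$, and hence $H_F(X)\subset Y$. By (i) and (ii), $H_F$ is a strictly singular operator onto the nonquasireflexive space $Y$.

For the last sentence of (a), recall that weakly compact subsets of $\ell_\infty$ are separable.

(b) If $X$ has a complemented copy of $\ell_1$, compose the projection with a quotient map $\ell_1\to c_0$, which is strictly singular. Otherwise $X^*$ does not contain $c_0$ [LT1, 2.e.8], so the lattice $X^*$ is weakly sequentially complete [LT2, 1.c.4]. By Rosenthal's theorem its nonreflexive subspace $N$ contains $\ell_1$, and Lemma 3.2 applies. ∎

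**3.3. Corollary.** *Let $X$ be infinite dimensional and countably separated. If $\operatorname{dens}X<\mathfrak b$, or if $X$ is a Banach lattice, then $X\in TNNS$ if and only if $X$ satisfies (Q).*

## 4. Remarks on spaces which are not countably separated

The annihilator condition in Theorem 2.1(a) is needed already at density $\aleph_1$. The space $\ell_1\oplus c_0(\omega_1)$ satisfies (Q), but admits no injective strictly singular operator and so is not in $TNNS$. Indeed, if $S$ is injective on $c_0(\omega_1)$, then $\|Se_\gamma\|\ge\delta$ for some $\delta>0$ and infinitely many $\gamma$. By the Bessaga–Pełczyński theorem, $S$ is then bounded below on a copy of $c_0$.

For positive results we use the following consequence of Lemma 2.2.

**4.1. Lemma.** *Let $R:X\to Y$ be a strictly singular surjection. Let $S:X\to Y^{**}$ be a strictly singular operator such that $Sx\notin Y$ for all $x\ne0$. Then $X\in TNNS$.*

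*Proof.* For small $\varepsilon>0$, the operator $R+\varepsilon S:X\to Y^{**}$ is admissible and injective. ∎

The next statement extends [O1, Corollary 2.6] to all densities.

**4.2. Proposition.** *Let $\Gamma$ be an infinite set with $|\Gamma|\ge\operatorname{dens}X$. Then $X\oplus\ell_1(\Gamma)\in TNNS$ if and only if $X$ admits an injective strictly singular operator.*

*Proof.* For necessity, restrict an injective admissible operator to $X$.

For sufficiency, we may assume that the given operator takes values in $\ell_\infty(\Gamma)$. The inclusion $\ell_1(\Gamma)\to\ell_\infty(\Gamma)$ is also injective and strictly singular. So there is an injective strictly singular operator $S_1:X\oplus\ell_1(\Gamma)\to\ell_\infty(\Gamma)$.

Put $Y=c_0(\Gamma\times\mathbb N)$ and $(Su)(\gamma,n)=(S_1u)(\gamma)$. Let $R$ be the projection onto $\ell_1(\Gamma)$ followed by a quotient map onto $Y$. It is strictly singular because $Y$ does not contain $\ell_1$. Now apply Lemma 4.1. ∎

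In general, (Q) and an injective strictly singular operator together do not suffice. All the spaces in the next proposition have both.

**4.3. Proposition.** *Let $1<p<2$. Then $\ell_1\oplus\ell_p(\Gamma)\in TNNS$ if and only if $|\Gamma|\le\mathfrak c$.*

*Proof.* Let $M\subset\ell_\infty\oplus\ell_{p'}(\Gamma)$ be total and nowhere norming, where $1/p+1/p'=1$. Every infinite dimensional subspace of $\ell_{p'}(\Gamma)$ contains an infinite dimensional complemented subspace, which is norming over the range of the adjoint projection. Hence $M\cap\ell_{p'}(\Gamma)$ is finite dimensional, and $|M|\le\mathfrak c$. Each element of $M$ has countable support in $\Gamma$, so totality gives $|\Gamma|\le\mathfrak c$.

Conversely, let $|\Gamma|\le\mathfrak c$ and let $Y$ be the James tree space. It is separable, does not contain $\ell_1$, and satisfies $Y^{**}=Y\oplus E$ with $E$ isomorphic to $\ell_2(\mathfrak c)$ [LS]. Obtain $R$ from a quotient map $\ell_1\to Y$. Let $S$ be the inclusion $\ell_1\oplus\ell_p(\Gamma)\to\ell_2\oplus\ell_2(\Gamma)$ followed by an embedding into $E$. Lemma 4.1 applies. ∎

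## 5. A space in $TNNS$ without strictly singular surjections of infinite rank

**5.1. Theorem.** *There is a countably separated infinite dimensional space $X\in TNNS$, with $\operatorname{dens}X\le\operatorname{non}(\mathcal M)$, such that every strictly singular operator from $X$ onto a Banach space has finite rank.*

An infinite dimensional space is *hereditarily indecomposable* (HI) if none of its subspaces is a direct sum of two infinite dimensional subspaces. In an HI space, the quotient map by any infinite dimensional subspace is strictly singular.

We use the following result of Argyros, Arvanitakis and Tolias (see the list of main results in the introduction of [AAT]).

> There is an HI space $V$ with a shrinking basis $(e_n)$ such that $V^{**}/V$ is isomorphic to a Hilbert space. Moreover, for some infinite $L\subset\mathbb N$, the dual of $W=[e_n]_{n\in L}$ is HI and has no infinite dimensional reflexive subspace.

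Fix this $W$ and put $N=W^*$. Then $W$ is HI and $N$ is separable. The space $W^{**}/W$ embeds in $V^{**}/V$, so there is a surjection $q:W^{**}\to\ell_2(\Gamma)$ with kernel $W$, for some set $\Gamma$.

Johnson and Rosenthal [JR] (see [LT1, §1.b]) proved that if an infinite dimensional subspace of a separable dual space has separable dual, then it contains an infinite dimensional reflexive subspace. Therefore
$$E^*\text{ is nonseparable for every infinite dimensional subspace }E\subset N.\tag{4}$$

We first show that one small set of functionals witnesses (4) for all $E$ at once.

**5.2. Lemma.** *There is a set $D\subset B(N^*)$ with $|D|\le\operatorname{non}(\mathcal M)$ such that $D|_E=\{z|_E:z\in D\}$ is nonseparable for every infinite dimensional subspace $E\subset N$.*

*Proof.* For $A\subset B(N^*)$, let $d_E(A)$ be the diameter of $A|_E$ in $E^*$. Call $A$ *$\varepsilon$-small* if $d_E(A)<\varepsilon$ for some infinite dimensional $E$. We claim that, for some $\varepsilon>0$, the ball $B(N^*)$ is not a countable union of $\varepsilon$-small sets.

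Suppose otherwise. For each $m$, fix a countable cover by nonempty $1/m$-small sets. Let $E_1,E_2,\dots$ list the subspaces witnessing smallness in all these covers.

Since $N$ is HI, each quotient map $N\to N/E_i$ is strictly singular. So is the operator $N\to\bigoplus_{i\le n}N/E_i$, for every $n$. Mazur's construction therefore gives a normalized basic sequence $(b_n)$, with basis constant at most $2$, such that $\operatorname{dist}(b_n,E_i)\le2^{-n}$ for $i\le n$.

Put $E=[b_n]$ and $E^{(r)}=[b_n]_{n>r}$. For $r\ge i$, every element of $B(E^{(r)})$ is at distance at most $4\cdot2^{-r}$ from $E_i$. It follows that
$$\limsup_{r\to\infty}d_{E^{(r)}}(A)\le d_{E_i}(A)\qquad(A\subset B(N^*)).$$
Thus each member $A$ of the $m$-th cover satisfies $d_{E^{(r)}}(A)<1/m$ for some $r$. By the Hahn–Banach theorem, $A|_E$ lies within $1/m$ of a translate of the annihilator of $E^{(r)}$ in $E^*$, which is finite dimensional. So for every $m$, the ball $B(E^*)$ lies within $1/m$ of a separable set. This contradicts (4) and proves the claim.

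Fix $\varepsilon$ as in the claim. With the weak\* topology, $B(N^*)$ is compact and metrizable. Let $O$ be the union of all its open subsets that can be covered by countably many $\varepsilon$-small sets. By the Lindelöf property, $O$ has such a cover as well. Hence $C=B(N^*)\setminus O$ is a nonempty compact set, and no nonempty relatively open subset of $C$ is $\varepsilon$-small. In particular, $C$ is perfect.

Choose $D\subset C$ of cardinality $\operatorname{non}(\mathcal M)$ which is nonmeager in $C$. If $D|_E$ were separable for some infinite dimensional $E$, then $D$ would be covered by countably many sets of the form
$$\{z\in C:\|z|_E-\phi\|\le\varepsilon/3\},\qquad\phi\in E^*.$$
These sets are weak\* closed and $\varepsilon$-small, hence nowhere dense in $C$. This contradicts the choice of $D$. ∎

*Proof of Theorem 5.1.* Let $\Delta\subset\Gamma$ be the union of the supports of the vectors $qz$, $z\in D$. Define
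$$X=\{z\in W^{**}:qz\in\ell_{3/2}(\Delta)\},\qquad\|z\|_X=\|z\|+\|qz\|_{3/2}.$$
This is a Banach space. Let $j:X\to W^{**}=N^*$ be the inclusion, and let $\pi:X\to\ell_{3/2}(\Delta)$ be the restriction of $q$.

The operator $\pi$ is onto and has kernel $W$, so $\operatorname{dens}X\le\operatorname{non}(\mathcal M)$. Since $j$ is injective and $N$ is separable, $X$ is countably separated. Since $\ell_{3/2}(\Delta)$ is dense in $\ell_2(\Delta)$ and $q$ is open, the closure of $j(X)$ contains $D$. Therefore
$$j(X)|_E\text{ is nonseparable for every infinite dimensional subspace }E\subset N.\tag{5}$$

**The space $X$ is in $TNNS$.** Choose a subspace $K\subset W$ of infinite dimension and infinite codimension. The quotient map $r:W\to Y=W/K$ is strictly singular. The space $Y$ is separable, and $Y^{**}$ is nonseparable by (4). So $Y$ is nonquasireflexive. The operator $T=r^{**}j:X\to Y^{**}$ maps $W$ onto $Y$. By Theorem 2.1, it suffices to show that $T$ is strictly singular.

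Suppose that $T$ is bounded below on an infinite dimensional subspace $L$. Then $j$ is bounded below on $L$, and $r^{**}$ is bounded below on $j(L)$. The operator $qj$ is strictly singular, since it factors through the inclusion $\ell_{3/2}(\Delta)\to\ell_2(\Gamma)$.

Hence $j(L)$ contains normalized basic sequences $(z_n)$, with basis constant at most $2$, for which $\sum\|qz_n\|$ is arbitrarily small. As $\ker q=W$, there are then $w_n\in W$ with $\sum\|z_n-w_n\|$ arbitrarily small. By the principle of small perturbations, $r$ is bounded below on the infinite dimensional space $[w_n]$. This is a contradiction.

**Every strictly singular surjection has finite rank.** For $f\in X^*$ put $\rho f=f|_W\in N$. The functional $x\mapsto f(x)-(jx)(\rho f)$ vanishes on $W=\ker\pi$. So there is an operator $\sigma:X^*\to\ell_3(\Delta)$ such that
$$f(x)=(jx)(\rho f)+(\sigma f)(\pi x)\qquad(f\in X^*,\ x\in X).\tag{6}$$
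Suppose that $R:X\to Z$ is a strictly singular surjection with $\dim Z=\infty$. Note that $\rho R^*=(R|_W)^*$.

*Case 1: $R(W)$ has finite codimension in $Z$.* Then $Z$ is separable. The operator $\rho R^*$ has finite dimensional kernel and maps $Z^*$ onto an infinite dimensional subspace $E\subset N$. Hence $Z^*$ is separable, and all vectors of $\sigma R^*(Z^*)$ are supported in one countable set $\Delta_0\subset\Delta$.

Let $\Lambda:E^*\to Z^{**}$ be the adjoint of the surjection $\rho R^*:Z^*\to E$. It is an isomorphic embedding. By (6),
$$\Lambda\big((jx)|_E\big)=Rx-(\sigma R^*)^*(\pi x)\qquad(x\in X).$$
The first term on the right lies in $Z$. The second depends only on $(\pi x)|_{\Delta_0}\in\ell_{3/2}(\Delta_0)$. So both terms range over separable sets, and $j(X)|_E$ is separable. This contradicts (5).

*Case 2: $R(W)$ has infinite codimension in $Z$.* Then $\rho$ is bounded below on no subspace of finite codimension in $R^*(Z^*)$. Choose a normalized basic sequence $f_n\in R^*(Z^*)$ with $\|\rho f_n\|\to0$. By (6), $\|f_n-\pi^*\sigma f_n\|\to0$.

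The space $\ell_3(\Delta)$ is reflexive, and a weak limit of a basic sequence is zero. Hence $(\sigma f_n)$ is weakly null, and its norms are eventually bounded away from zero. After passing to a subsequence, we find disjointly supported $u_n\in\ell_3(\Delta)$ with
$$0<\inf\|u_n\|\le\sup\|u_n\|<\infty,\qquad\sum\|f_n-\pi^*u_n\|<\infty.$$
The formula $Px=(u_n(\pi x))_n$ defines an operator $P:X\to\ell_{3/2}$. The map $x\mapsto(f_n(x))_n$ is a compact perturbation of $P$. This map vanishes on $\ker R$, so it factors through $R$. Therefore $P$ is strictly singular.

Choose $y_n\in\ell_{3/2}(\Delta)$, supported in the support of $u_n$, with $u_n(y_n)=1$ and $c=\sup\|y_n\|_{3/2}<\infty$. Take disjoint sets $I_m\subset\mathbb N$ with $|I_m|=2^{6m}$, and put
$$t_m=|I_m|^{-2/3}\sum_{n\in I_m}y_n.$$
The vectors $t_m$ are disjointly supported, with $\|t_m\|_{3/2}\le c$ and $\|t_m\|_2\le c\,2^{-m}$. Since $q$ is open, there are $z_m\in W^{**}$ with $qz_m=t_m$ and $\sum\|z_m\|<\infty$.

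It follows that $Ua=\sum a_mz_m$ defines an operator $U:\ell_{3/2}\to X$. The sequence $PUa$ equals $a_m|I_m|^{-2/3}$ on $I_m$ and vanishes outside $\bigcup I_m$. So $PU$ is an isometry, contrary to the strict singularity of $P$. ∎

**5.3. Corollary.** *Let $\theta$ be the least density of an infinite dimensional space in $TNNS$ which fails (Q). Then*
$$\mathfrak b\le\theta\le\operatorname{non}(\mathcal M).$$
*The assertion that every space of density $\aleph_1$ in $TNNS$ satisfies (Q) is independent of ZFC.*

*Proof.* The bounds follow from Theorems 2.1, 3.1 and 5.1. Thus the assertion is true under Martin's axiom with the negation of CH, and false under CH. ∎

These bounds do not determine $\theta$ when $\mathfrak b<\operatorname{non}(\mathcal M)$.

**Problem.** What is the exact value of $\theta$?
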